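\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rc}{{\operatorname{rc}}}
\newcommand{\tsr}{{\operatorname{tsr}}}
\newcommand{\rank}{{\operatorname{rank}}}

\title[Radius of comparison and covering dimension]{A short proof of the
 lower bound for the radius of comparison of $C (X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof that every compact Hausdorff space~$X$
satisfies
\[
\rc (C (X)) \geq \frac{\dim (X) - 5}{2},
\]
where $\rc$ is the radius of comparison and $\dim$ is covering dimension.
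This strengthens the theorem of Phillips that
\[
\rc (C (X)) \geq \frac{\dim (X) - 7}{2}.
\]
One application of Cuntz comparison gives an explicit formula
for extending maps into an odd dimensional sphere.
The same idea shows that the topological stable rank of a stably finite
unital C*-algebra~$A$ is at most $\rc (A) + 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

The radius of comparison $\rc (A)$, defined by Toms in~\cite{Tms1},
measures how large a gap in rank is needed to force Cuntz subequivalence
of positive matrices over a unital C*-algebra~$A$.
It is regarded as a noncommutative dimension,
so one wants to know how $\rc (C (X))$ compares with the
covering dimension $\dim (X)$ of a compact Hausdorff space~$X$.
The upper bound $\rc (C (X)) \leq \frac{1}{2} \dim (X)$ is well known.
(See Remark~\ref{R_Upper} for a finer version.)
This paper is about the lower bound.

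For metrizable~$X$, Elliott and Niu used Chern classes
in~\cite{EllNiu1} to obtain
\begin{equation}\label{Eq_EN}
\rc (C (X)) \geq \frac{\dim_{\Q} (X) - 4}{2},
\end{equation}
in which $\dim_{\Q}$ is rational cohomological dimension.
This dimension can be far below $\dim (X)$.
For instance, the space in Theorem~7.1 of~\cite{Drnv}
has $\dim_{\Q} (X) \leq 3$ although it is infinite dimensional.
Phillips showed that covering dimension itself gives a lower bound.
By Corollary~3.4 of~\cite{Ph},
\begin{equation}\label{Eq_Ph}
\rc (C (X)) \geq \frac{\dim (X) - 7}{2}
\end{equation}
for all compact Hausdorff~$X$.
More precisely, Theorem~3.3 of~\cite{Ph} has $4$, $5$, $6$, or~$7$
as the constant in the numerator,
according as $\dim (X)$ is congruent to $0$, $1$, $2$, or~$3$ modulo~$4$,
and asserts that $\rc (C (X))$ is infinite when $\dim (X)$ is.
Lower bounds in terms of mean dimension,
for crossed products and diagonal AH~algebras,
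have since been found in \cite{OAI} and~\cite{EllNiu2},
by means of a topological compression theorem which plays no role here.

We give a much shorter proof of Phillips's theorem.
It yields (Theorem~\ref{T_Main} below)
\begin{equation}\label{Eq_New}
\rc (C (X)) \geq \left\lfloor \frac{\dim (X)}{2} \right\rfloor - 2.
\end{equation}
This agrees with Theorem~3.3 of~\cite{Ph} when $\dim (X)$ is infinite
or congruent to $0$ or~$1$ modulo~$4$,
and is better by~$1$ in the remaining cases.
For example, $\rc (C (X)) = 0$ now forces $\dim (X) \leq 5$,
where~\cite{Ph} gives $\dim (X) \leq 7$.
For metrizable~$X$, the estimate~(\ref{Eq_New}) is within~$1$
of the true value.
(When $\dim_{\Q} (X)$ is odd and equal to $\dim (X)$,
the estimate~(\ref{Eq_EN}) is still the stronger one.)

As in~\cite{Ph}, the only fact needed about covering dimension
is its classical description by maps into spheres.

\begin{thm}[Theorem 2.2 in Chapter~3 of~\cite{Prs}]\label{T_Dim}
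For a compact Hausdorff space~$X$ and an integer $d \geq 0$,
the following are equivalent.
\begin{enumerate}
\item
$\dim (X) \leq d$.
\item
Each continuous map from a closed subset of~$X$ to $S^d$
has a continuous extension $X \to S^d$.
\end{enumerate}
\end{thm}

The starting point of our argument is also due to Phillips.
Given a map $\xi_0 \colon X_0 \to S^{2 n - 1} \subset \C^n$,
he compares a trivial rank one projection with a positive matrix
of rank at least $n - 1$ built from~$\xi_0$
(Proposition~2.8 of~\cite{Ph}).
He then uses a series of lemmas on projections
to extend the projection onto $\C \xi_0$.
That recovers $\xi_0$ only up to a phase $X_0 \to S^1$,
and the phase is removed by a quaternionic homotopy, due to Nikolaus,
which requires $n$ to be even (Proposition~3.1 of~\cite{Ph}).

We work with vectors throughout.
The matrix implementing the comparison is itself a vector field on~$X$,
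and a suitable linear combination of vector fields is the required extension.
No projection has to be extended, no phase appears,
and the parity of~$n$ is irrelevant.
Behind the formula is the familiar principle
that pointwise orthogonal maps into a sphere are homotopic,
so that, by Borsuk's homotopy extension theorem,
one extends if the other does.
The proof does not need to invoke this principle,
and it uses no result from~\cite{Ph}.

The whole proof consists of Lemma~\ref{L_Vector},
Proposition~\ref{P_Extend},
and the arithmetic in Theorem~\ref{T_Main}.
We end with a noncommutative version, Proposition~\ref{P_tsr}.

\section{Extending maps to spheres}\label{Sec_Extend}

In this section, we show that maps from closed subsets of~$X$
to $S^{2 n - 1}$ extend over~$X$ as soon as $n > \rc (C (X)) + 2$.
We first fix notation and recall the definition of the radius of comparison.

\begin{cnv}\label{Cv_Basic}
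Spaces are nonempty,
and $A$ is a stably finite unital C*-algebra.
We write $1_n$ for the identity of $M_n (A)$.
Elements $f \in A^n$ are columns,
so that $f^* f \in A$ and $f f^* \in M_n (A)$.
For $a \in M_m (A)_{+}$ and $b \in M_n (A)_{+}$,
the relation $a \precsim b$ means that for every $\ep > 0$
there is an $n \times m$ matrix $v$ over~$A$
with $\| v^* b v - a \| < \ep$.

Each normalized $2$-quasitrace $\tau$ on~$A$ has a dimension function
$d_{\tau} (a) = \lim_{k \to \infty} \tau (a^{1 / k})$.
We use only that $d_{\tau} (1) = 1$,
that $d_{\tau}$ is additive on direct sums,
and that $a \precsim b$ implies $d_{\tau} (a) \leq d_{\tau} (b)$.
(See Subsection~2.2 of~\cite{Tms2}.)
For $r > 0$, the algebra $A$ has {\emph{$r$-comparison}}
if $a \precsim b$ whenever $d_{\tau} (a) + r < d_{\tau} (b)$
for all such~$\tau$.
Then $\rc (A)$ is the infimum of these numbers~$r$,
and is $\infty$ if there are none.
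\end{cnv}

The following lemma is our only use of comparison.
When $A = C (X)$, its hypothesis on~$b$ forces $\rank (b (x)) \geq n - 1$
for all $x \in X$.

\begin{lem}\label{L_Vector}
Let $n$ be an integer with $n > \rc (A) + 2$.
Let $f \in A^n$ and $b \in M_n (A)_{+}$,
and suppose that $b + f f^*$ is invertible.
Then $v^* b v$ is invertible in~$A$ for some $v \in A^n$.
\end{lem}

\begin{proof}
The $n \times (n + 1)$ matrix
$u = (b + f f^*)^{- 1 / 2} \begin{pmatrix} 1_n & f \end{pmatrix}$
satisfies $u (b \oplus 1) u^* = 1_n$.
So $d_{\tau} (b) + 1 \geq n$ for every~$\tau$.
Choose $r < n - 2$ such that $A$ has $r$-comparison.
Then $d_{\tau} (1) + r < n - 1 \leq d_{\tau} (b)$ for every~$\tau$,
whence $1 \precsim b$.
Thus there is $v \in A^n$ with $\| v^* b v - 1 \| < 1$.
\end{proof}

\begin{prp}\label{P_Extend}
Let $X$ be a compact Hausdorff space,
and let $n$ be an integer with $n > \rc (C (X)) + 2$.
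Let $X_0 \subset X$ be closed.
Then every continuous map $\xi_0 \colon X_0 \to S^{2 n - 1}$
extends to a continuous map $X \to S^{2 n - 1}$.
\end{prp}

\begin{proof}
Regard $S^{2 n - 1}$ as the set of unit vectors in~$\C^n$.
Use Tietze's theorem to extend $2 \xi_0$ to a continuous function
$f \colon X \to \C^n$.
Set $c = 1_n - f f^*$, a selfadjoint element of $C (X, M_n)$.
Since $(1 - t)^2 + t \geq \frac{3}{4}$ for all real~$t$,
the element $c^2 + f f^*$ is invertible.
Lemma~\ref{L_Vector}, with $b = c^2$,
gives a continuous function $v \colon X \to \C^n$ such that
$\| c (x) v (x) \|^2 = (v^* c^2 v) (x) \neq 0$ for all $x \in X$.
Define continuous functions $g, h \colon X \to \C^n$ by
\[
g (x) = \frac{c (x) v (x)}{\| c (x) v (x) \|}
\qquad {\mbox{and}} \qquad
h (x) = f (x) + \bigl( 2 - \| f (x) \| \bigr) g (x).
\]
On $X_0$ we have $\| f (x) \| = 2$, so $h |_{X_0} = 2 \xi_0$.

We claim that $h$ has no zeros.
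Suppose $h (x) = 0$.
As $g (x)$ is a unit vector,
we get $\| f (x) \| = \bigl| 2 - \| f (x) \| \bigr|$,
that is, $\| f (x) \| = 1$.
Then $c (x)$ is the orthogonal projection onto $f (x)^{\perp}$,
so $g (x) \perp f (x)$.
Therefore $\langle h (x), f (x) \rangle = 1$,
a contradiction.
The claim follows,
and $x \mapsto h (x) / \| h (x) \|$ is the desired extension.
\end{proof}

\section{From extensions of maps to dimension estimates}\label{Sec_Est}

Proposition~\ref{P_Extend} immediately gives the main result.

\begin{thm}\label{T_Main}
The following hold for every compact Hausdorff space~$X$.
\begin{enumerate}
\item\label{I_Inf}
If $\dim (X)$ is infinite, so is $\rc (C (X))$.
\item\label{I_Even}
If $\dim (X)$ is even,
then $\rc (C (X)) \geq \frac{1}{2} \bigl( \dim (X) - 4 \bigr)$.
\item\label{I_Odd}
If $\dim (X)$ is odd,
then $\rc (C (X)) \geq \frac{1}{2} \bigl( \dim (X) - 5 \bigr)$.
\end{enumerate}
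\end{thm}

\begin{proof}
We may assume that $\rc (C (X))$ is finite.
Set $k = \lfloor \rc (C (X)) \rfloor$.
Proposition~\ref{P_Extend} applies with $n = k + 3$,
so $\dim (X) \leq 2 k + 5$ by Theorem~\ref{T_Dim}.
This proves (\ref{I_Inf}) and~(\ref{I_Odd}).
If $\dim (X)$ is even, it follows that $\dim (X) \leq 2 k + 4$,
which proves~(\ref{I_Even}).
\end{proof}

All five parts of Theorem~3.3 of~\cite{Ph} follow,
as does the following sharpening of~(\ref{Eq_Ph}).

\begin{cor}\label{C_Main}
Every compact Hausdorff space~$X$ satisfies
$\rc (C (X)) \geq \frac{1}{2} \bigl( \dim (X) - 5 \bigr)$.
\end{cor}

\begin{rmk}\label{R_Upper}
Suppose that $X$ is metrizable
and that $d = \dim (X)$ satisfies $2 \leq d < \infty$.
By Lemma~3.1 of~\cite{Tms2} (with $Y = \varnothing$),
positive matrices $a$ and~$b$ over $C (X)$ satisfy $a \precsim b$ whenever
$\rank (b (x)) - \rank (a (x)) \geq \frac{1}{2} (d - 1)$ for all $x \in X$.
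Since ranks are integers, evaluation at points shows that
$C (X)$ has $r$-comparison for all $r > \lfloor d / 2 \rfloor - 1$.
So Theorem~\ref{T_Main} gives
\[
\lfloor d / 2 \rfloor - 2 \leq \rc (C (X)) \leq \lfloor d / 2 \rfloor - 1.
\]
The introduction to~\cite{HP} records these bounds
under the extra assumption $\dim_{\Q} (X) = d$,
and notes that it is unknown whether the lower one is attained.
We do not settle that question.
\end{rmk}

Lemma~\ref{L_Vector} does not require commutativity,
and it gives a version of Theorem~\ref{T_Main} for general~$A$.
Recall from~\cite{Rf} that the topological stable rank $\tsr (A)$
is the least~$n$ such that the left invertible columns are dense in~$A^n$.
The perturbation used below is in the spirit of R{\o}rdam's approximation
of zero divisors by invertible elements in~\cite{Rd}.

\begin{prp}\label{P_tsr}
Let $A$ be a stably finite unital C*-algebra.
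Then $\tsr (A) \leq \rc (A) + 3$.
\end{prp}

\begin{proof}
We may assume that $\rc (A)$ is finite.
Set $n = \lfloor \rc (A) \rfloor + 3$, and let $f \in A^n$ and $\ep > 0$.
Set $b = (\ep^2 1_n - f f^*)_{+}$.
By functional calculus,
\[
b + f f^* \geq \ep^2 1_n
\qquad {\mbox{and}} \qquad
b^{1 / 2} f f^* b^{1 / 2} \leq \ep^2 b.
\]
The first inequality allows us to choose $v$ as in Lemma~\ref{L_Vector}.
Then $g = b^{1 / 2} v (v^* b v)^{- 1 / 2}$ satisfies $g^* g = 1$,
and the second inequality gives $g^* f f^* g \leq \ep^2$,
that is, $\| g^* f \| \leq \ep$.
So $g^* (f + 2 \ep g) = g^* f + 2 \ep$ is invertible.
Thus $f + 2 \ep g$ is a left invertible column
at distance $2 \ep$ from~$f$.
\end{proof}

Since $\tsr (C (X)) = \lfloor \dim (X) / 2 \rfloor + 1$
(Proposition~1.7 of~\cite{Rf}),
the commutative case of Proposition~\ref{P_tsr}
is exactly the estimate~(\ref{Eq_New}).

\end{document}
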